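\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\rk{\operatorname{rk}}
\newcommand\vol{\operatorname{vol}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Symmetric differentials via slopes of the normal bundle]{Symmetric differentials on varieties of small codimension via slopes of the normal bundle}
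\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{n+c}$ be a smooth $n$-fold with $c\le n$ that lies on no hypersurface of small degree. We bound the Chern classes of its normal bundle by counting sections of semistable bundles on a curve. We deduce that the least order of a jet differential on $X$ is $\lceil n/c\rceil$, whether or not $X$ is a complete intersection. In particular, every smooth $n$-fold in $\PP^{2n}$ that lies on no hypersurface of degree at most $8n^{2n+1}$ has big cotangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric differentials have been a basic tool in the study of hyperbolicity since the work of Bogomolov \cite{Bog}. Their existence is closely tied to the codimension of a projective embedding. Extending a result of Sakai \cite{Sak}, Schneider \cite{Sch1} showed that a smooth $n$-fold in $\PP^{2n-1}$ has no symmetric differentials. In $\PP^{2n+1}$ nothing can be said, since every smooth projective $n$-fold embeds there. This leaves the problem of deciding what happens in $\PP^{2n}$.

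For complete intersections of large multidegree the answer is known. Their cotangent bundle is big by \cite{Bro}, and it is ample for general equations by \cite{BD,Xie}. Similarly, in codimension $c$ they carry jet differentials of order $\lceil n/c\rceil$ and of no smaller order \cite{Div1,Div2,Bro}. These proofs start from the equations, or from the Chern classes that the equations determine. However, $\PP^{2n}$ contains many smooth $n$-folds that are not complete intersections, and they are not classified. To our knowledge, no general existence result was available for them when $n\ge3$.

In this paper we remove the complete intersection hypothesis. Throughout, $X\subset\PP^{n+c}$ is a smooth irreducible complex variety of dimension $n\ge1$, codimension $c\ge1$ and degree $d$, with hyperplane class $H$ and normal bundle $\cN$. The role of the multidegree is taken by a single number.

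\begin{Def}
The \emph{initial degree} $s=s(X)$ is the least degree of a hypersurface containing $X$.
\end{Def}

We say that $\Omega_X$ is \emph{big} if its volume
\[
\vol(\Omega_X):=\limsup_{m\to\infty}\frac{h^0(X,\Sym^m\Omega_X)}{m^{2n-1}/(2n-1)!}
\]
is positive. Our first theorem computes this volume up to a relative error of order $1/s$.

\begin{Thm}[Theorem \ref{thm:sym}]\label{intro:sym}
Let $X\subset\PP^{2n}$ be a smooth $n$-fold with $s>8n^{2n+1}$. Then $\Omega_X$ is big, and
\[
\left|\frac{\vol(\Omega_X)}{d^2}-1\right|\le\frac{8n^{2n+1}}{s}.
\]
\end{Thm}

The order $1/s$ of the error is optimal (Example \ref{ex:ci}). As the volume is a birational invariant, the birational class of such an $X$ almost determines its degree (Corollary \ref{cor:bir}). In smaller codimension, jet differentials replace symmetric differentials.

\begin{Thm}[Theorem \ref{thm:jet}]\label{intro:jet}
For every $n$ there is a constant $s_0(n)$ with the following property. If $X\subset\PP^{n+c}$ is a smooth $n$-fold with $c\le n$ and $s\ge s_0(n)$, then the least order of a non-constant jet differential on $X$ is exactly $\lceil n/c\rceil$. In this order there are non-zero invariant jet differentials vanishing on an ample divisor.
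\end{Thm}

For $n>2c$, this is what Hartshorne's conjecture on complete intersections \cite{Har2} predicts when combined with \cite{Div1,Bro}. Theorem \ref{intro:jet} is unconditional, and it also covers the range $c\le n\le2c$, where $X$ need not be a complete intersection. Neither hypothesis can be dropped (Example \ref{ex:fail}).

Both results rest on an inequality that holds in every codimension. For space curves it recovers Halphen's bound $g=O(d^2/s)$ on the genus, with a worse constant.

\begin{Thm}[Theorem \ref{thm:chern}]\label{intro:chern}
For any smooth $X\subset\PP^{n+c}$ and $0\le j\le\min\{n,c\}$, we have
\[
c_j(\cN).H^{n-j}\le n^jc^c\binom{n+c}{c-j}\frac{d^2}{s^{c-j}}.
\]
\end{Thm}

\subsection*{Method of the proof}

When $c\le n$, the self-intersection formula gives $c_c(\cN).H^{n-c}=d^2$. By Theorem \ref{intro:chern}, the lower Chern classes of $\cN$ have degree $O(d^2/s)$. This imbalance is all that the algebraic Morse inequality needs, so we never have to compute the Chern classes.

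To prove Theorem \ref{intro:chern}, we use the Harder--Narasimhan slopes $\mu_1\ge\dots\ge\mu_c$ of $\cN$ in place of the degrees of the equations. On the one hand, global generation of $\cN$ bounds $c_j(\cN)$ in terms of $\mu_1\cdots\mu_j$. On the other hand, every form on $\PP^{n+c}$ has a leading term along $X$, which is a twisted section of some $\Sym^m\cN^\vee$. Large slopes leave few such sections, and a large initial degree leaves few values of $m$. Since all forms must be accounted for, $\mu_1\cdots\mu_j$ is bounded above. The sections are counted on a single curve in $X$. Omitting constants, the argument runs as follows:
\[
\text{sections on a curve}
\ \Longrightarrow\
\mu_1\cdots\mu_j\lesssim\frac{d}{s^{c-j}}
\ \Longrightarrow\
c_j(\cN)\lesssim\frac{d}{s^{c-j}}H^j
\ \Longrightarrow\
\text{bigness}.
\]

\subsection*{Related works}

For surfaces of large degree in $\PP^4$, bigness of the cotangent bundle can be read off from the double point formula and Halphen's bound. These are also the first ingredients in the theorem of Ellingsrud--Peskine \cite{EP} that surfaces in $\PP^4$ not of general type have bounded degree. Higher-dimensional boundedness is studied in \cite{Sch2}. We prove nothing here about varieties that lie on a hypersurface of small degree, so we do not settle the boundedness problem in $\PP^{2n}$. We also make no claim about ampleness of $\Omega_X$.

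Applying Morse inequalities on the Demailly--Semple tower \cite{Dem} is the method of Diverio \cite{Div2} and Brotbek \cite{Bro}. For recent work on two-jets in dimension two, see \cite{HHMX}. The vanishing half of Theorem \ref{intro:jet} is essentially known \cite{Sch1,BR,Div1}. We include a short proof, which follows the tangent variety argument of Bogomolov--De Oliveira \cite{BO}.

Bounding linear systems through their leading terms along a subvariety with positive normal bundle is an idea of Hartshorne \cite{Har1}, used also in \cite{Bos,BM}. To restrict the order of vanishing we use the theorem of Ein--Lazarsfeld--Smith on symbolic powers \cite{ELS}, whose numerical consequence goes back, for finite sets, to Waldschmidt and Skoda.

\subsection*{Organization}

Section \ref{sec:pre} collects facts on semistability, positivity and jets. In Section \ref{sec:chern} we prove Theorem \ref{intro:chern}. Theorems \ref{intro:sym} and \ref{intro:jet} are deduced from it in Section \ref{sec:diff}. Section \ref{sec:ex} contains examples.

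\section{Preliminaries}\label{sec:pre}

All varieties are irreducible and defined over $\C$. For a vector bundle $G$, we write $\PP(G)$ for the bundle of its one-dimensional quotients. Pullbacks are often omitted from the notation. We put $x_+=\max\{x,0\}$, and $|a|=\sum a_i$ for a vector $a$ with non-negative entries.

\subsection{Slope-stability}

The slope of a non-zero torsion-free sheaf $F$ on $X$ is
\[
\mu(F):=\frac{c_1(F).H^{n-1}}{d\,\rk F}.
\]
We denote by $\mu_1\ge\dots\ge\mu_c$ the slopes of the Harder--Narasimhan (HN) factors of $\cN$, each repeated as many times as the rank of the factor. By the Euler sequence, $\cN(-1)$ is globally generated, so $\mu_c\ge1$. We use three standard facts.

\begin{itemize}
\item[(S1)] For $q\gg0$, a slope-semistable sheaf on $X$ restricts to a semistable bundle on the intersection of $n-1$ general members of $|qH|$. This is Flenner's theorem \cite[Theorem 7.1.1]{HL}.
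\item[(S2)] On a smooth projective curve, duals, tensor products and symmetric powers of semistable bundles are semistable \cite[Chapter 3]{HL}.
\item[(S3)] A semistable bundle $F$ on a smooth projective curve satisfies $h^0(F)=0$ if $\deg F<0$, and $h^0(F)\le\deg F+\rk F$ otherwise.
\end{itemize}

The second part of (S3) follows from the first by twisting down by $\lfloor\deg F/\rk F\rfloor+1$ points.

\subsection{Positivity}

Let $Y$ be a smooth projective variety of dimension $m$. If $L$ and $M$ are nef $\Q$-divisors on $Y$, then Siu's Morse inequality \cite[Theorem 2.2.15 and Example 2.2.33]{Laz} reads
\begin{equation}\label{eq:siu}
\vol(L-M)\ge L^m-m\,L^{m-1}.M .
\end{equation}
Moreover, the sequence $L^i.M^{m-i}$ is log-concave by the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}.

These apply to Chern classes in the following way. Given an exact sequence of non-zero vector bundles
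\begin{equation}\label{eq:kernel}
0\to G^\vee\to V\otimes\cO_Y\to E\to0,
\end{equation}
the bundle $G$ is globally generated, so the tautological class $\zeta$ on $\pi\colon\PP(G)\to Y$ is nef. Since $c(G^\vee)^{-1}=c(E)$, we have
\begin{equation}\label{eq:segre}
\pi_*\,\zeta^{\rk G-1+j}=c_j(E).
\end{equation}

\begin{Def}
A \emph{free class} on $Y$ is a product of Chern classes of globally generated vector bundles.
\end{Def}

Free classes are preserved by products and pullbacks. The product of a free class with an effective class is effective \cite[Example 12.1.7]{Ful}, where we count zero as effective.

\begin{Lem}\label{lem:quot}
Let $E\to Q$ be a surjection of globally generated bundles on $Y$, where $Q=0$ is allowed. Let $1\le j\le\rk E$ and $t=\min\{j,\rk E-\rk Q\}$. Then the class
\[
c_1(E)^t\,c_{j-t}(Q)-c_j(E)
\]
is effective.
\end{Lem}

\begin{proof}
Put $e=\rk E$, and choose a surjection $V\otimes\cO_Y\to E$ with $\dim V>e$. It defines a morphism to the flag variety of quotients $V\to E\to Q$. By Kleiman's transversality theorem \cite{Kle}, effective classes on a flag variety pull back to effective classes. So we may assume that $Y$ is this flag variety.

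Fix a subspace $U\subset V$ with basis $u_1,\dots,u_{e-j+1}$. Let $\Delta\subset\Delta_0$ be the loci where $U\to E$ and $U\to Q$, respectively, fail to be injective. They are Schubert varieties of codimensions $j$ and $j-t$, with classes $c_j(E)$ and $c_{j-t}(Q)$. The set $\Delta$ is the common zero locus of the sections
\[
u_1\wedge\dots\wedge u_{e-j+1}\wedge v_1\wedge\dots\wedge v_{j-1}\qquad(v_i\in V)
\]
of $\det E$. For $0\le i<t$, choose one of these sections that does not vanish identically on $\Delta_i$, and let $\Delta_{i+1}\subset\Delta_i$ be a component of its zero locus containing $\Delta$. Then $c_1(E).[\Delta_i]-[\Delta_{i+1}]$ is effective, and $\Delta_t=\Delta$ for dimension reasons. The lemma follows because $c_1(E)$ is free.
\end{proof}

We also need a form of \eqref{eq:siu} for vector bundles.

\begin{Lem}\label{lem:morse}
Let $E$ be a globally generated bundle of rank $m=\dim Y$, let $M$ be a nef divisor, and let $t>0$ be rational. If
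\[
c_m(E)>(2m-1)\,t\,c_{m-1}(E).M,
\]
then a positive multiple of $c_1(E)-tM$ is effective.
\end{Lem}

\begin{proof}
The bundle $E$ is generated by $2m$ general sections, so we may take $\rk G=m$ in \eqref{eq:kernel}. Then $\dim\PP(G)=2m-1$, and $\zeta-tM$ is big by \eqref{eq:siu} and \eqref{eq:segre}. Hence $\Sym^aG\otimes\cO_Y(-atM)$ has a non-zero section for some $a>0$ with $at\in\Z$. As $\bigwedge^{m-1}G$ is globally generated, $G\cong(\bigwedge^{m-1}G)^\vee\otimes\det G$ is a subbundle of a direct sum of copies of $\det G\cong\det E$. Thus $\Sym^aG$ embeds in a direct sum of copies of $(\det E)^{\otimes a}$, and the claim follows.
\end{proof}

\subsection{Jet differentials}\label{subsec:jets}

We refer to \cite[Sections 5 and 6]{Dem} for the following. The Demailly--Semple tower of a smooth variety $Y$ starts from $(Y_0,V_0)=(Y,T_Y)$. The variety $Y_i=\PP(V_{i-1}^\vee)$ parametrises lines in $V_{i-1}$, and we write $\cO(-u_i)\subset V_{i-1}$ for the tautological line bundle. The bundle $V_i\subset T_{Y_i}$ is the preimage of $\cO(-u_i)$ under the differential of $Y_i\to Y_{i-1}$, so there is an exact sequence
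\begin{equation}\label{eq:semple}
0\to T_{Y_i/Y_{i-1}}\to V_i\to\cO(-u_i)\to0.
\end{equation}
The class $u_i-u_{i-1}$ is effective for $i\ge2$. The direct image of $\cO(mu_k)$ on $Y$ is the bundle $E_{k,m}\Omega_Y$ of invariant jet differentials of order $k$ and weight $m$. It is contained in the Green--Griffiths bundle $E^{GG}_{k,m}\Omega_Y$ of all jet differentials, which has a filtration with graded pieces
\begin{equation}\label{eq:gg}
\Sym^{a_1}\Omega_Y\otimes\dots\otimes\Sym^{a_k}\Omega_Y,\qquad a_1+2a_2+\dots+ka_k=m.
\end{equation}

\section{On the Chern classes of the normal bundle}\label{sec:chern}

In this section the codimension $c$ is arbitrary. We prove the following refinement of Theorem \ref{intro:chern}, which is the case $Z=H^{n-j}$.

\begin{Thm}\label{thm:chern}
Let $0\le j\le\min\{n,c\}$, and let $Z$ be a free class of codimension $n-j$ on $X$. Then
\[
c_j(\cN).Z\le n^jc^c\binom{n+c}{c-j}\frac{d}{s^{c-j}}\;H^j.Z .
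\]
\end{Thm}

\begin{proof}
There are three steps, carried out in the subsections below.

\smallskip
\noindent\textbf{Step I.} Proposition \ref{prop:chern-slope} gives $c_j(\cN).Z\le(nc)^j\mu_1\cdots\mu_j\,H^j.Z$.

\smallskip
\noindent\textbf{Step II.} Proposition \ref{prop:sections} bounds the number of sections of $\Sym^m\cN^\vee\otimes\cO_X(k)$ in terms of the $\mu_i$.

\smallskip
\noindent\textbf{Step III.} From this, Proposition \ref{prop:slopes} derives $\mu_1\cdots\mu_j\le\binom{n+c}{c-j}(c/s)^{c-j}d$. Substituting into Step I proves the theorem.
\end{proof}

\subsection{Step I: from slopes to Chern classes}

\begin{Prop}\label{prop:chern-slope}
For $j$ and $Z$ as in Theorem \ref{thm:chern}, we have
\[
c_j(\cN).Z\le(nc)^j\mu_1\cdots\mu_j\;H^j.Z .
\]
\end{Prop}

\begin{proof}
Let $0=\cN_0\subset\dots\subset\cN_l=\cN$ be the HN filtration, and put $\nu_i=\mu(\cN_{i+1}/\cN_i)$ for $0\le i<l$. Choose a birational morphism $f\colon Y\to X$ from a smooth projective variety such that every
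\[
Q_i:=f^*(\cN/\cN_i)/\text{torsion}
\]
is locally free. We obtain surjections of globally generated bundles
\[
f^*\cN=Q_0\to Q_1\to\dots\to Q_l=0.
\]
Put $D_i=c_1(Q_i)$, and let $t_i$ be the number of indices $p\le j$ with $\mu_p=\nu_i$. Applying Lemma \ref{lem:quot} to these surjections in turn gives
\begin{equation}\label{eq:prodD}
c_j(\cN).Z\le D_0^{t_0}\cdots D_{l-1}^{t_{l-1}}.f^*Z .
\end{equation}

The morphism $f$ is an isomorphism over the complement of a closed subset of codimension at least two. Hence
\[
D_i.H^{n-1}=c_1(\cN/\cN_i).H^{n-1}\le c\,\nu_i\,d.
\]
By \eqref{eq:siu}, the divisor $\lambda H-D_i$ is big for every rational $\lambda>nc\,\nu_i$. It follows that $D_i.Z'\le nc\,\nu_i\,H.Z'$ for every free class $Z'$ of codimension $n-1$ on $Y$. Each $D_i$ is itself free, so we can use this to replace the $j$ factors $D_i$ in \eqref{eq:prodD} one at a time. Since $\prod\nu_i^{t_i}=\mu_1\cdots\mu_j$, the result follows.
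\end{proof}

\subsection{Step II: from a curve to $X$}

For $a\in\R^c$, write $a\cdot\mu=\sum a_i\mu_i$.

\begin{Prop}\label{prop:sections}
There is a constant $A$, depending only on $X$, such that for all integers $k\ge1$ and $m\ge0$,
\[
h^0\big(X,\Sym^m\cN^\vee\otimes\cO_X(k)\big)\le\sum_{a\in\Z_{\ge0}^c,\ |a|=m}\left(\frac{d}{n!}\,(k-a\cdot\mu)_+^n+Ak^{n-1}\right).
\]
\end{Prop}

\begin{proof}
By (S1) and Bertini's theorem, we can fix an integer $q$ and a flag of smooth varieties
\[
X=Y_n\supset Y_{n-1}\supset\dots\supset Y_1=C,\qquad Y_{i-1}\in\big|qH|_{Y_i}\big|,
\]
such that the HN factors of $\cN$ are locally free near $C$ and semistable on $C$. Let $F$ be a vector bundle on $Y_i$ with $i\ge2$. Filtering its sections by the order of vanishing along $Y_{i-1}$ gives $h^0(Y_i,F)\le\sum_{t\ge0}h^0(Y_{i-1},F(-qt))$. By induction, every vector bundle $F$ on $X$ satisfies
\begin{equation}\label{eq:flag}
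h^0(X,F)\le\sum_{t\in\Z_{\ge0}^{n-1}}h^0\big(C,F(-q|t|)|_C\big).
\end{equation}

Now take $F=\Sym^m\cN^\vee\otimes\cO_X(k)$, and note that $H.C=dq^{n-1}$. By (S2), the HN filtration of $\cN$ induces a filtration of $F|_C$ with semistable factors. The ratios $\deg/\rk$ of these factors, each repeated according to the rank, are the numbers $dq^{n-1}(k-a\cdot\mu)$ with $|a|=m$. Fix such an $a$ and put $x=k-a\cdot\mu\le k$. By (S3), its contribution to \eqref{eq:flag} is zero if $x<0$. Otherwise it is at most
\[
\sum_{q|t|\le x}\Big(dq^{n-1}(x-q|t|)+1\Big)\le\frac{d}{n!}\big(x+(n-1)q\big)^n+(k+1)^{n-1}.
\]
Here we compared the sum with the integral of $(x+(n-1)q-|y|)_+$ over $y\in\R^{n-1}_{\ge0}$. The right-hand side is at most $dx^n/n!+Ak^{n-1}$, where $A$ depends only on $n$, $d$ and $q$.
\end{proof}

The constant $A$ is not under control, but it disappears in the limit taken in the next step.

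\subsection{Step III: from sections to slopes}

\begin{Prop}\label{prop:slopes}
For $0\le j\le c$, we have
\[
\mu_1\cdots\mu_j\le\binom{n+c}{c-j}\Big(\frac cs\Big)^{c-j}d.
\]
\end{Prop}

\begin{proof}
Let $\cI$ be the ideal sheaf of $X$ and let $I$ be its homogeneous ideal, a prime of height $c$. By \cite[Theorem A]{ELS}, the symbolic powers of $I$ satisfy $I^{(cr)}\subset I^r$ for all $r\ge1$. Moreover, $H^0(\cI^m(k))\subset I^{(m)}$, and $I^r$ contains no non-zero form of degree less than $rs$. Taking $r=\lfloor k/s\rfloor+1$, we get
\[
H^0(\cI^m(k))=0\qquad\text{for }m\ge c\,(k/s+1).
\]
As $\cI^m/\cI^{m+1}\cong\Sym^m\cN^\vee$, this implies
\[
\binom{n+c+k}{n+c}=h^0\big(\cO_{\PP^{n+c}}(k)\big)\le\sum_{0\le m<c(k/s+1)}h^0\big(X,\Sym^m\cN^\vee\otimes\cO_X(k)\big).
\]
We apply Proposition \ref{prop:sections}. Only $O(k^c)$ vectors $a$ occur, so the terms $Ak^{n-1}$ add up to $O(k^{n+c-1})$. Dividing by $k^{n+c}$ and letting $k\to\infty$ gives
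\begin{equation}\label{eq:integral}
\frac1{(n+c)!}\le\frac d{n!}\int_{a\in\R^c_{\ge0},\ |a|\le c/s}(1-a\cdot\mu)_+^n\,da.
\end{equation}

The integrand is at most $(1-a_1\mu_1-\dots-a_j\mu_j)_+^n$. The integral of this function over $(a_1,\dots,a_j)\in\R_{\ge0}^j$ equals $n!/\big((n+j)!\,\mu_1\cdots\mu_j\big)$. The remaining variables lie in a simplex of volume $(c/s)^{c-j}/(c-j)!$. Thus \eqref{eq:integral} yields
\[
\frac1{(n+c)!}\le\frac{d\,(c/s)^{c-j}}{(n+j)!\,(c-j)!\,\mu_1\cdots\mu_j},
\]
which is the claim.
\end{proof}

This completes the proof of Theorem \ref{thm:chern}. The hypothesis $c\le n$ enters only through the self-intersection formula \cite[Corollary 6.3]{Ful}
\begin{equation}\label{eq:self}
c_c(\cN)=dH^c,
\end{equation}
which is vacuous for $c>n$. As a first application, we see that the $\mu_i$ behave like the multidegree of a complete intersection.

\begin{Cor}
If $c\le n$, then
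\[
\mu_1\cdots\mu_c\le d\le(nc)^c\mu_1\cdots\mu_c\qquad\text{and}\qquad\mu_c\le s\le c(n+c)(nc)^c\mu_c .
\]
\end{Cor}

\begin{proof}
The first two inequalities follow from Propositions \ref{prop:slopes} and \ref{prop:chern-slope} with $j=c$, together with \eqref{eq:self}. Proposition \ref{prop:slopes} with $j=c-1$ then gives the upper bound on $s$. Finally, by minimality of $s$, the partial derivatives of a non-zero form of degree $s$ in $I$ do not all vanish on $X$. So this form defines a non-zero map $\cN\to\cO_X(s)$, and $\mu_c\le s$.
\end{proof}

\section{Existence of differentials}\label{sec:diff}

In this section we put $E=\cN(-1)$, and $G$ denotes the bundle of first-order principal parts of $\cO_X(1)$. It has rank $n+1$ and fits into exact sequences
\begin{equation}\label{eq:parts}
0\to G^\vee\to\cO_X^{\oplus(n+c+1)}\to E\to0,\qquad 0\to\Omega_X\to G(-1)\to\cO_X\to0.
\end{equation}

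\subsection{Symmetric differentials}

Let $\xi$ be the tautological class on $\PP(\Omega_X)$. As $\Omega_X(2)$ is globally generated, $\xi+2H$ is nef and $\xi+3H$ is ample. Set $\kappa=8n^{2n+1}$.

\begin{Thm}\label{thm:sym}
Suppose that $c=n$ and $s>\kappa$. Then
\[
\Big(1-\frac\kappa s\Big)d^2\le\vol(\Omega_X)\le\Big(1+\frac\kappa s\Big)d^2 .
\]
Moreover, $\xi-tH$ is big for every rational $t$ with $0\le t<s/\kappa-1$.
\end{Thm}

\begin{proof}
Put $e_j=c_j(E).H^{n-j}\ge0$. Expanding the Chern classes of $\cN=E(1)$ gives $e_j\le c_j(\cN).H^{n-j}$, and also $e_0+\dots+e_n=d^2$ by \eqref{eq:self}. Since $\binom{2n}{i}\le(2n)^i$, Theorem \ref{thm:chern} shows that
\begin{equation}\label{eq:ej}
e_{n-i}\le n^{2n}\Big(\frac2s\Big)^id^2\quad(1\le i\le n),\qquad\text{and hence}\qquad\Big(1-\frac{4n^{2n}}s\Big)d^2\le e_n\le d^2 .
\end{equation}

We begin with the lower bound. Let $\zeta$ be the tautological class on the $2n$-dimensional variety $\PP(G)$. For rational $\tau\ge1$, it follows from \eqref{eq:siu}, \eqref{eq:segre} and \eqref{eq:ej} that
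\begin{equation}\label{eq:volzeta}
\vol(\zeta-\tau H)\ge e_n-2n\tau e_{n-1}\ge\Big(1-\frac{\tau\kappa}s\Big)d^2 .
\end{equation}
By \eqref{eq:parts}, the bundle $\Sym^m(G(-1))$ has a filtration with graded pieces $\Sym^a\Omega_X$ for $0\le a\le m$. Therefore
\[
h^0\big(\Sym^m(G(-1))\big)\le\sum_{a=0}^mh^0(\Sym^a\Omega_X)\le\big(\vol(\Omega_X)+o(1)\big)\frac{m^{2n}}{(2n)!}.
\]
So $\vol(\Omega_X)\ge\vol(\zeta-H)$, and the lower bound is the case $\tau=1$ of \eqref{eq:volzeta}.

For the upper bound, we use $\vol(\Omega_X)\le\vol(\xi+2H)=(\xi+2H)^{2n-1}$. This number is the part of degree $n$ of $c(T_X(-2))^{-1}$, and \eqref{eq:parts} gives
\[
c(T_X(-2))^{-1}=\frac{(1-2H)\,c(E(-1))}{(1-H)^{2n+1}}=\sum_{i=0}^nc_{n-i}(E)\,\frac{1-2H}{(1-H)^{2n+1-i}} .
\]
Using \eqref{eq:ej} and $4n/s\le1/2$, we obtain
\begin{align*}
(\xi+2H)^{2n-1}&=e_n+\sum_{i=1}^n\left(\binom{2n}i-2\binom{2n-1}{i-1}\right)e_{n-i}\\
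&\le d^2+n^{2n}d^2\sum_{i\ge1}\Big(\frac{4n}s\Big)^i\le\Big(1+\frac\kappa s\Big)d^2 .
\end{align*}

Finally, given $t$, choose a rational $\tau$ with $1+t<\tau<s/\kappa$. By \eqref{eq:volzeta}, the class $\zeta-\tau H$ is big. The filtration above then shows that $\Sym^a\Omega_X\otimes\cO_X(-(\tau-1)m)$ has a non-zero section for some $m>0$ and $0\le a\le m$, and necessarily $a\ge1$. Hence a positive multiple of $\xi-(\tau-1)H$ is effective. The class $\xi-tH$ lies in the interior of the segment joining this class to the ample class $\xi+3H$, so it is big.
\end{proof}

The spaces $H^0(\Sym^m\Omega_X)$ are birational invariants of smooth projective varieties, so we get the following.

\begin{Cor}\label{cor:bir}
Let $X,X'\subset\PP^{2n}$ be birational smooth $n$-folds of degrees $d$ and $d'$. If both have initial degree at least $\sigma$, where $\sigma>\kappa$, then
\[
\Big(\frac d{d'}\Big)^2\le\frac{\sigma+\kappa}{\sigma-\kappa}.
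\]
\end{Cor}

\subsection{Jet differentials}

Let $X_k$ be the Demailly--Semple tower of $X$, as in Section \ref{subsec:jets}.

\begin{Thm}\label{thm:jet}
Suppose that $c\le n$.
\begin{itemize}
\item[(a)] If $1\le k<n/c$, then $H^0(X,E^{GG}_{k,m}\Omega_X)=0$ for all $m\ge1$.
\item[(b)] There are an integer $s_0$ and a rational number $\epsilon>0$, depending only on $n$, such that if $s\ge s_0$ and $k=\lceil n/c\rceil$, then $u_k-\epsilon sH$ is big on $X_k$. In particular, $H^0(X,E_{k,m}\Omega_X\otimes\cO_X(-\epsilon sm))\ne0$ for all sufficiently large and divisible $m$.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of (a)]
The $k$-fold fibre product $W=\PP(G)\times_X\dots\times_X\PP(G)$ is a subvariety of $X\times(\PP^{n+c})^k$, and its tautological classes $\zeta_1,\dots,\zeta_k$ are pulled back from $(\PP^{n+c})^k$. Since $\dim W=n+kn>k(n+c)$, every point of $W$ lies on a curve that is contracted in $(\PP^{n+c})^k$. On such a curve, each $\zeta_i$ has degree zero and $H$ has positive degree. So $\sum a_i(\zeta_i-H)$ has no sections for $0\ne a\in\Z^k_{\ge0}$. This means that $\bigotimes_i\Sym^{a_i}(G(-1))$ has no sections. As $\Omega_X\subset G(-1)$, neither do the graded pieces \eqref{eq:gg}.
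\end{proof}

For part (b), put $k=\lceil n/c\rceil$ and write $n=(k-1)c+r$, so that $1\le r\le c$. In the rest of this section, the constants implicit in $O(\cdot)$ depend only on $n$. For $J=(j_1,\dots,j_k)\in\{0,\dots,c\}^k$ with $|J|\le n$, define
\[
\gamma_J:=c_{j_1}(\cN)\cdots c_{j_k}(\cN).H^{n-|J|}\ge0 .
\]
The main term will come from $J_0=(c,\dots,c,r)$, which has $|J_0|=n$.

\begin{Lem}\label{lem:dominant}
We have $\gamma_{J_0}>0$. If $j_k\le r$ and $J\ne J_0$, then $\gamma_J=O(\gamma_{J_0}/s)$.
\end{Lem}

\begin{proof}
Put $g_j=c_j(\cN).H^{n-j}$ for $0\le j\le c$. These numbers are positive, because $\cN(-1)$ is globally generated. They form a log-concave sequence, by \eqref{eq:segre} applied to $\cN$ and the Khovanskii--Teissier inequalities. Thus \eqref{eq:self} and Theorem \ref{thm:chern} give
\[
\frac{g_{j-1}}{g_j}\le\frac{g_{c-1}}{g_c}=O(1/s)\qquad(1\le j\le c).
\]
By \eqref{eq:self} again, $\gamma_{J_0}=d^{k-1}g_r>0$. Applying Theorem \ref{thm:chern} to the first $k-1$ factors of $\gamma_J$ in turn, we find
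\[
\gamma_J=O\Big(d^{k-1}\,s^{-\sum_{i<k}(c-j_i)}\,g_{j_k}\Big)=O\big(s^{|J|-n}\,\gamma_{J_0}\big).
\]
The assumptions on $J$ imply $|J|\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}(b)]
Let $P_i$ be the Demailly--Semple tower of $P_0=\PP^{n+c}$, and let $p\colon P_k\to P_0$ be the projection. Then $X_i\subset P_i$, compatibly with the classes $u_i$.

We first compute the class of $X_k$. Let $R_i$ be the quotient of the bundle $V_i$ of $P_i$, restricted to $X_i$, by the bundle $V_i$ of $X_i$. Thus $R_0=\cN$. The variety $X_i$ is a projective subbundle of $P_i\times_{P_{i-1}}X_{i-1}$, cut out by a regular section of $R_{i-1}(u_i)$. By \eqref{eq:semple}, its normal bundle there is $R_i$. Hence $R_i\cong\cN(v_i)$, where $v_i=u_1+\dots+u_i$. So on $p^{-1}(X)$ we have
\begin{equation}\label{eq:classXk}
[X_k]=\prod_{i=1}^kc_c(\cN(v_i))=\prod_{i=1}^k\ \sum_{j=0}^cc_j(\cN)\,v_i^{c-j}.
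\end{equation}

Next, put $L_0=H$ and $L_i=u_i+q_iL_{i-1}$, where the positive integers $q_i$ are chosen so that $L_i$ is very ample on $P_i$. These choices do not involve $X$. Let $\ell=\dim X_k=n+k(n-1)$, and let $\Lambda$ be a monomial of degree $\ell$ in $H,L_1,\dots,L_k$ in which $L_k$ has exponent at most $n-1+r$. By \eqref{eq:classXk} and the projection formula,
\begin{equation}\label{eq:Lambda}
\Lambda.[X_k]=\sum_{|J|\le n}\beta_J\gamma_J,\qquad\text{where}\quad p_*\Big(\Lambda\prod_{i=1}^kv_i^{c-j_i}\Big)=\beta_JH^{n-|J|}.
\end{equation}
The integers $\beta_J$ are computed on $P_k$, so $\beta_J=O(1)$. The only factors not pulled back from $P_{k-1}$ are $L_k$ and $v_k$. If $j_k>r$, there are fewer than $n+c-1=\dim P_k-\dim P_{k-1}$ of them, and so $\beta_J=0$. By Lemma \ref{lem:dominant}, equation \eqref{eq:Lambda} therefore becomes
\begin{equation}\label{eq:Lambda2}
\Lambda.[X_k]=\big(\beta_{J_0}+O(1/s)\big)\gamma_{J_0}.
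\end{equation}
Here $\beta_{J_0}$ is the degree of $\Lambda\,v_k^{c-r}$ on a fibre of $p$. It vanishes if $H$ divides $\Lambda$.

Now set $a_i=n+c-1$ for $i<k$ and $a_k=n-1+r$, so that $\sum a_i=\ell$. For $\Lambda_0=\prod_{i=1}^kL_i^{a_i}$, pushing down the tower one step at a time gives $\beta_{J_0}=1$. Consider the globally generated bundle of rank $\ell$
\[
F=\bigoplus_{i=1}^k\cO_{X_k}(L_i)^{\oplus a_i}.
\]
Then $c_\ell(F)=\Lambda_0$, while $c_{\ell-1}(F).H$ is a sum of $\ell$ monomials obtained from $\Lambda_0$ by replacing one factor with $H$. By \eqref{eq:Lambda2},
\[
c_\ell(F)=\big(1+O(1/s)\big)\gamma_{J_0}\qquad\text{and}\qquad c_{\ell-1}(F).H=O(\gamma_{J_0}/s).
\]
By Lemma \ref{lem:morse}, there is a rational $\delta=\delta(n)>0$ such that a positive multiple of $c_1(F)-\delta sH$ is effective whenever $s$ is large in terms of $n$. As $L_k$ is ample, $c_1(F)+L_k-\delta sH$ is big.

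Finally, write $c_1(F)+L_k=b_0H+b_1u_1+\dots+b_ku_k$. The $b_i$ are positive integers independent of $X$. Since each $u_k-u_i$ is effective on $X_k$, the class
\[
(b_1+\dots+b_k)\,u_k-(\delta s-b_0)H
\]
is big. For $s\ge2b_0/\delta$, this proves the claim for any $\epsilon\le\delta/\big(2(b_1+\dots+b_k)\big)$. There are only finitely many $c\le n$, so $s_0$ and $\epsilon$ can be chosen to depend on $n$ alone.
\end{proof}

\section{A collection of examples}\label{sec:ex}

We first check that our theorems apply to varieties other than complete intersections.

\begin{Ex}
Let $X_0\subset\PP^{n+c}$ be smooth and arithmetically Cohen--Macaulay, but not a complete intersection. With $c\le n$, one can take a smooth rational normal scroll in $\PP^{2n}$ for $n\ge2$, the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$ for $n\ge3$, or the Grassmannian $\mathrm{Gr}(2,5)\subset\PP^9$. Let $X$ be the preimage of a general translate of $X_0$ under a finite endomorphism of $\PP^{n+c}$ given by forms of degree $q$. It is smooth by \cite{Kle}. By flatness, a minimal free resolution of the ideal of the translate pulls back to one for $X$. So $X$ is connected, it is not a complete intersection, and $s(X)=q\,s(X_0)$ can be made arbitrarily large.
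\end{Ex}

The next two examples concern sharpness.

\begin{Ex}\label{ex:ci}
Let $X\subset\PP^{2n}$ be the intersection of $n$ general hypersurfaces of degree $s\gg0$. Then $\Omega_X$ is ample \cite{BD,Xie}, so its volume is the part of degree $n$ of $(1+sH)^n(1+H)^{-2n-1}$. This gives
\[
\vol(\Omega_X)=d^2\Big(1-\frac{n(2n+1)}s+O(s^{-2})\Big).
\]
Hence the order $1/s$ of the error in Theorem \ref{thm:sym} cannot be improved.
\end{Ex}

\begin{Ex}\label{ex:fail}
A large degree cannot replace a large initial degree. Indeed, smooth $n$-folds contained in a hyperplane of $\PP^{2n}$ have no symmetric differentials, and for $n\ge2$ their degree is unbounded.

The condition $c\le n$ is also needed. Fix $\sigma\ge2$ and a large integer $q\ge\sigma^{2n}$. The $2n+2$ monomials $x_0^{q-e}x_1^e$ with $e\in\{0,1,\sigma,\dots,\sigma^{2n}\}$ satisfy no homogeneous relation of degree less than $\sigma$, by uniqueness of expansions in base $\sigma$. The same is then true for $2n+2$ general forms of degree $q$ on $\PP^n$. These forms embed $\PP^n$ in $\PP^{2n+1}$ with initial degree at least $\sigma$, although $\PP^n$ has no non-constant jet differentials.
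\end{Ex}

The constant $8n^{2n+1}$ is surely far from optimal. For a complete intersection of type $(s,q,\dots,q)$ in $\PP^{2n}$, the number $\xi^{2n-1}$ equals $(s-2n-1)q^{n-1}d$ up to terms of lower order in $q$. This suggests the following question.

\begin{Que}
Let $X\subset\PP^{2n}$ be a smooth $n$-fold with $s\ge2n+2$, whose degree is sufficiently large in terms of $n$. Is $\Omega_X$ big?
\end{Que}

\end{document}
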